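\documentclass[10pt]{amsart}

\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\def\rr{\mathbb{R}}
\def\zz{\mathbb{Z}}
\def\cc{\mathbb{C}}
\def\ee{\mathcal{E}}
\def\Ar{\mathrm{Ar}}

\newcommand{\pair}[1]{\langle#1\rangle}
\newcommand{\red}{\operatorname{red}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Mod}{\operatorname{mod}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\val}{\operatorname{val}}

\numberwithin{equation}{section}

\begin{document}

\title{Uniform asymptotics of the N\'eron height pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holmes and de Jong showed that along a one-parameter degeneration of compact Riemann surfaces the archimedean N\'eron height pairing is asymptotic to the non-archimedean one. We prove a version of this theorem that is uniform over the whole moduli space and has an explicit error term. On every compact Riemann surface of genus $g\geq 2$, the dual graph of the short geodesics computes the N\'eron pairing of $p-q$ and $p'-q'$ to within $32g$, and the Arakelov Green's function to within $64g$. The linear growth in $g$ is optimal. For surfaces with $n$ marked points we also give a formula in terms of pants decompositions, with error at most $(2g-2+n)\log 256$, and we show that the constant $\log 256$ is optimal. The proofs rest on cutting the surface along level curves of a Green's function.
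\end{abstract}

\maketitle

\thispagestyle{empty}

\section{Introduction}

Let $D,E$ be divisors of degree zero with disjoint support on a compact connected Riemann surface. Up to a constant there is a unique harmonic function $g_D$ off the support of $D$ that behaves like $a\log|z|$ at each point of multiplicity $a$. Its value $g_D[E]$ on $E$ is the N\'eron height pairing of $D$ and $E$. The counterpart of this pairing over a discretely valued field is combinatorial: it is the sum of an intersection number and a value of the Green's function of the reduction graph \cite{zh}.

D.~Holmes and R.~de Jong \cite[Theorem 2.1]{hdj} proved that the first pairing degenerates into the second. For a family of curves with semistable reduction at a point $s$ of a base curve, with local parameter $t$, the function
\begin{equation} \label{hdjformula}
g_{D_t}[E_t]-\pair{D,E}_{\mathrm{a},s}\log|t|
\end{equation}
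extends continuously over $s$. Here $\pair{D,E}_{\mathrm{a},s}$ is the non-archimedean N\'eron pairing at $s$. That some rational coefficient has this property was known from work of R.~Hain \cite{hain}, D.~Lear \cite{lear} and G.~Pearlstein \cite{pearl}.

The theorem has since been extended in three directions. Bases of higher dimension are treated in \cite{abbf}, \cite{bhdj} and \cite{bp}; for families of curves the remainder then stays bounded, but need not extend continuously \cite{bhdj}. For fibers of higher dimension the analogous formula was conjectured by Z.~Chen \cite{chen}, and Y.~Nakayama \cite{nak} has proved it with Beilinson's local index as the coefficient. For divisors of arbitrary degree one compares Arakelov's Green's function \cite{ar} with S.~Zhang's admissible Green's function \cite{zh}. This was done by R.~Wentworth \cite{we} for one node, by de Jong \cite{dj} for one parameter, and by G.~Faltings \cite{fa} and O.~Amini and N.~Nicolussi \cite{an} for several parameters.

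All these results describe a neighborhood of a given singular fiber, with a remainder that depends on that fiber. They do not say how close the two pairings are on a given surface, or how the discrepancy grows with the genus. Effective bounds for Green's functions on arbitrary surfaces are known, see \cite{jk}, \cite{merkl}, \cite{wi}, \cite{yyz}, but they do not have the non-archimedean pairing as a main term. \\

Our first aim is to remove the family from the statement. We attach a metrized graph to each hyperbolic Riemann surface, using its short geodesics. Theorem \ref{main} says that the non-archimedean formula, evaluated on this graph, gives the N\'eron pairing up to an explicit error that is linear in the genus and independent of the surface and of the position of the points. Theorem \ref{arakelov} says the same for divisors of arbitrary degree. In both cases the linear order cannot be improved.

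The graph depends on a threshold for shortness, and so does the error. Our second aim is a formula with no such choice and with the best possible constant. Theorems \ref{pants} and \ref{self} provide it, for divisors supported on marked points, by maximizing the effective resistance over all pants decompositions.

Our tools come from classical function theory. The level curves of $g_{q-p}$ cut a surface into flat cylinders. This is the light-cone diagram of S.~Giddings and S.~Wolpert \cite{gw}, and its extremal property belongs to the theory of reduced moduli, as in \cite{st}. Moduli of cylinders are compared with hyperbolic lengths as in B.~Maskit's paper \cite{mas}. The idea of replacing a degenerate surface by an electric network, with an error that depends only on the topology, also appears in J.~Kahn's work on renormalization \cite{kahn}.

\section{Statement of the main results} \label{section:results}

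Let $X$ be a compact connected Riemann surface of genus $g$, and let $\Sigma\subset X$ be a set of $n\geq 0$ points with $\chi:=2g-2+n>0$. We give $Y=X\setminus\Sigma$ its complete metric of curvature $-1$. For a simple closed geodesic $\gamma$ of length $\ell(\gamma)$ put
\[ L(\gamma)=2\pi^2/\ell(\gamma)\, . \]
Let $w=s+i\theta$ be the coordinate on $\cc/2\pi i\zz$. The covering of $Y$ associated to $\gamma$ is the cylinder $\{0<s<L(\gamma)\}$. The covering associated to a cusp $x\in\Sigma$ is $\{s>0\}$, and $z_x=e^{-w}$ is a local coordinate of $X$ at $x$.

Fix a real number $\Lambda\geq 12$, and call $\gamma$ \emph{short} if $L(\gamma)>\Lambda$. The \emph{neck} of a short geodesic is the cylinder $\{\Lambda/2<s<L(\gamma)-\Lambda/2\}$, and the neck of a cusp is $\{s>\Lambda/2\}$. By the collar theorem the necks are disjointly embedded in $Y$. Collapse each circle $s=\mathrm{const}$ in a neck to a point, and do the same with each component of the complement of the necks in $Y$. The result is the \emph{reduction graph} $\Gamma$, metrized by $|ds|$. It has an edge of length $L(\gamma)-\Lambda$ for each short geodesic, and an infinite leg for each $x\in\Sigma$, to which we add an end point $\bar x$. A vertex $v$ carries the genus $g_v$ of the corresponding component. We write $\red\colon X\to\Gamma$, $p\mapsto\bar p$, for the quotient map.

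For $g\geq1$ let $g_\Gamma$ be Zhang's admissible Green's function on $\Gamma$, recalled in Section \ref{section:graphs}. For $g=0$ let it be the Green's function of the Dirac measure at any vertex. The role of the local intersection number is played by
\[ \iota(p,q)=\log^+\frac{\min\{j(p),j(q)\}}{d(p,q)}\, ,\qquad j(p)=\min\{1,\inj(p)\}\, , \]
where $d$ is the distance and $\inj$ the injectivity radius on $Y$. We put $\iota(p,q)=0$ if $p$ or $q$ lies in $\Sigma$. Functions of two points are extended bi-additively to divisors. In analogy with \cite[Corollary 7.5]{hdj} we define
\[ \pair{D,E}_\Gamma=\iota(D,E)+g_\Gamma(\bar D,\bar E) \]
for divisors with disjoint support. For $D=\sum a_p\,p$ we write $\|D\|=\sum|a_p|$.

\begin{thm} \label{main}
Put $C=(\Lambda+4)(2g+n)$. For all divisors $D,E$ of degree zero on $X$ with disjoint support we have
\[ \bigl|\,g_D[E]+\pair{D,E}_\Gamma\,\bigr|\leq \tfrac14\,C\,\|D\|\,\|E\|\, . \]
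For each $g$, $n$ and $\Lambda$, the statement becomes false if $C$ is replaced by a number smaller than $(\Lambda-2\pi)(2g+n-3)-7$.
\end{thm}

Thus the best constant grows linearly with $2g+n$, and its ratio to $C$ tends to $1$ as both $\Lambda$ and $2g+n$ tend to infinity. The hypothesis on the degrees can be dropped at the cost of a factor $8$. Let $g_\Ar$ be the Arakelov Green's function of $X$, with the sign for which $g_\Ar(p,q)\to-\infty$ as $q\to p$.

\begin{thm} \label{arakelov}
Assume that $g\geq 1$. For all distinct $p,q\in X$ we have
\[ \bigl|\,g_\Ar(p,q)+\pair{p,q}_\Gamma\,\bigr|\leq 2(\Lambda+4)(2g+n)\, . \]
\end{thm}

For $n=0$ and $\Lambda=12$ the two bounds are $8g\|D\|\|E\|$ and $64g$. Since $g_\Ar(D,E)=g_D[E]$ in degree zero, the linear order is optimal in Theorem \ref{arakelov} as well.

We now eliminate $\Lambda$. For a geodesic pants decomposition $P$ of $Y$ let $\Gamma_P$ be its dual graph, in which the edge of $\gamma\in P$ has length $L(\gamma)$. For $x,y\in\Sigma$ let $r_P(x,y)$ be the effective resistance in $\Gamma_P$ between the pairs of pants that contain the cusps $x$ and $y$, and put
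\[ r^*(x,y)=\sup_P\, r_P(x,y)\, . \]
This is finite because $Y$ has a positive lower bound for the lengths of its closed geodesics. Recall that on a graph the Green's function in degree zero is $-\frac12$ times the resistance.

\begin{thm} \label{pants}
For all divisors $D,E$ of degree zero with disjoint supports contained in $\Sigma$ we have
\[ \bigl|\,g_D[E]-\tfrac12\, r^*(D,E)\,\bigr|\leq (2g-2+n)\log 4\cdot\|D\|\,\|E\|\, . \]
For each $g\geq 0$ and $n\geq4$, the statement becomes false if $2g-2+n$ is replaced by a number smaller than $2g-3+n$.
\end{thm}

We deduce this from a result on the pairing of a divisor with itself, where the constant is exact for every $g$ and $n$. For distinct $x,y\in\Sigma$ write $g_{y-x}=-\log|z_x|+c_x+o(1)$ near $x$ and $g_{y-x}=\log|z_y|+c_y+o(1)$ near $y$, and put $R(x,y)=c_x-c_y$.

\begin{thm} \label{self}
For all distinct $x,y\in\Sigma$ we have
\[ 0\leq r^*(x,y)-R(x,y)\leq (2g-2+n)\log 256\, . \]
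The upper bound is optimal for each $(g,n)$ with $n\geq 2$.
\end{thm}

Two questions are left open. We do not determine the best constants in Theorems \ref{main} and \ref{arakelov} for fixed $\Lambda$. Also, the lower bound in Theorem \ref{main} concerns the graph $\Gamma$ (it holds for any choice of edge lengths on it), and does not exclude a better approximation by some other graph of genus $g$.

Section \ref{section:graphs} collects standard facts about graphs and cylinders. Section \ref{section:self} contains two variational lemmas for $R$ on which everything else depends. Theorems \ref{main} and \ref{arakelov} are proved in Sections \ref{section:main} and \ref{section:arakelov}. Section \ref{section:pants} gives a sharp estimate for a single pair of pants, from which Theorems \ref{pants} and \ref{self} follow in Section \ref{section:sharp}. In Section \ref{section:families} we return to the formula (\ref{hdjformula}).

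\section{Graphs and cylinders} \label{section:graphs}

Let $H$ be a finite connected graph with edge lengths $\lambda_e$. An edge of length zero is understood to be contracted. By Thomson's principle the effective resistance $r_H(a,b)$ is the minimum of $\sum\lambda_eJ_e^2$ over all unit flows $J$ from $a$ to $b$. For positive lengths the minimizer, called the \emph{unit current}, has a potential $f$ with $f(a)-f(b)=r_H(a,b)$. The current runs downhill, so it is a convex combination of simple paths from $a$ to $b$. Hence $|J_e|\leq1$, the function $f$ is $1$-Lipschitz with maximum at $a$ and minimum at $b$, and the total current through almost every intermediate level is $1$.

\begin{lem} \label{lipschitz}
Suppose that $H$ has $V$ vertices, and that $H'$ arises from $H$ by increasing each edge length by at most $c$. Then $0\leq r_{H'}(a,b)-r_H(a,b)\leq c(V-1)$ for all vertices $a,b$.
\end{lem}
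\begin{proof}
By continuity we may assume that all lengths are positive. Both inequalities follow from Thomson's principle, since the unit current of $H$ satisfies $\sum J_e^2\leq\sum|J_e|\leq V-1$.
\end{proof}

For $g\geq 1$, Zhang's measure on $\Gamma$ is the probability measure
\[ \mu_\Gamma=\frac1g\Bigl(\sum_v g_v\delta_v+\sum_e\frac{|ds|}{\lambda_e+\rho_e}\Bigr)\, , \]
where $\rho_e\in[0,\infty]$ is the resistance between the end points of the edge $e$ in its complement. The legs have no mass. The symmetric function $g_\Gamma$ is determined by $\Delta g_\Gamma(a,\cdot)=\delta_a-\mu_\Gamma$ and $\int g_\Gamma(a,\cdot)\,\mu_\Gamma=0$, where $\Delta$ is the positive Laplacian. To define it one cuts off the legs at any finite length. As $g_\Gamma(a,\cdot)$ is constant on a leg beyond $a$, the function $g_\Gamma(\bar p,\bar q)$ is defined and continuous for all $p\neq q$ in $X$. Let
\[ K=\sum_v\bigl(2g_v-2+\val(v)\bigr)v-\sum_{x\in\Sigma}\bar x\, , \]
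where the valence counts the legs. This divisor has degree $2g-2$. By \cite[Theorem 3.2, (3.5.1) and Lemma 3.7]{zh} we have, for points $a,b$ other than the $\bar x$,
\begin{gather}
r_\Gamma(a,b)=g_\Gamma(a,a)-2g_\Gamma(a,b)+g_\Gamma(b,b)\, , \label{resistance}\\
g_\Gamma(a,K)+g_\Gamma(a,a)=g_\Gamma(b,K)+g_\Gamma(b,b)\, . \label{adjunction}
\end{gather}
Equation (\ref{resistance}) also holds for $g=0$.

An annulus has \emph{modulus} $\lambda$ if it is isomorphic to $\{0<s<\lambda\}\subset\cc/2\pi i\zz$. The \emph{energy} of a function on a Riemann surface is $\ee(f)=\frac1{2\pi}\int|\nabla f|^2$. Thus a function of $s$ has energy $\int f'(s)^2ds$, and a function with boundary values $0$ and $T$ on an annulus of modulus $\lambda$ has energy at least $T^2/\lambda$. A finite system of disjoint open annuli in $X$ has a \emph{graph}. Its vertices are the components of the complement, and its edges are the annuli, with their moduli as lengths.

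An annulus in $Y$ homotopic to a closed geodesic $\gamma$ lifts to the associated covering, so its modulus is at most $L(\gamma)$, cf.\ \cite{mas}. To locate the lift we use the following form of Teichm\"uller's theorem.

\begin{lem} \label{teich}
An essential annulus of finite modulus $\lambda>4$ in $\cc/2\pi i\zz$ contains a cylinder $\{s_0<s<s_0+\lambda-4\}$.
\end{lem}
\begin{proof}
Apply $\exp$, so that the annulus separates $0$ from $\infty$. Let $a$ be the largest absolute value on the inner complementary component and $b$ the smallest on the outer one. Then $e^\lambda\leq16(1+b/a)$ by \cite[Chapter III]{ahl}. Hence $b/a>1$ and $\log(b/a)\geq\lambda-\log32>\lambda-4$.
\end{proof}

The hyperbolic metric is $\kappa|dw|/\sin(\kappa s)$ with $\kappa=\pi/L(\gamma)$ on the covering of $\gamma$, and $|dw|/s$ on the covering of a cusp. In these coordinates the standard collar of $\gamma$ begins at $s=\kappa^{-1}\arctan\sinh(\kappa\pi)<\pi$. The collar theorem \cite[Theorems 4.1.6 and 4.4.6]{bu} therefore gives the following. Distinct simple closed geodesics with $L\geq12$ are disjoint. For any set of disjoint simple closed geodesics, the cylinders $\{\pi<s<L(\gamma)-\pi\}$ and the cusp regions $\{s>\pi\}$ are disjointly embedded in $Y$. We call these the \emph{collars}.

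\begin{lem} \label{ball}
The ball of radius $j(p)/2$ about $p\in Y$ is mapped by $\red$ into the ball of radius $\pi\log2$ about $\bar p$.
\end{lem}
\begin{proof}
At a point of a neck where the metric is $\rho|dw|$, the circle $s=\mathrm{const}$ is an essential loop of length $2\pi\rho$. So $j\leq\pi\rho$, and $\red$ stretches lengths by a factor of at most $\pi/j$. As $j$ is $1$-Lipschitz, a radius of the ball has an image of length at most $\int_0^{j(p)/2}\pi\,dt/(j(p)-t)=\pi\log2$.
\end{proof}

Our examples will be the following \emph{chains}. Glue $\chi$ pairs of pants in a row, along $\chi-1$ geodesics with $L=L_0$. This leaves $\chi+2=2g+n$ free ends. Make $n$ of them cusps, and glue the others in pairs along $g$ geodesics with $L=L_1$. The twists are arbitrary. For this pants decomposition the resistance between the first and the last pair of pants tends to $(\chi-1)L_0$ as $L_1\to\infty$.

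\section{The self-pairing} \label{section:self}

At each $p\in Y$ choose a local coordinate $z_p$ with $|z_p|\sim d(p,\cdot)$. At points of $\Sigma$ we keep the cusp coordinates. Let $G=-g_\Ar$ if $g\geq1$, and let $G$ be minus the logarithm of the chordal distance if $g=0$. Write $G(p,\cdot)=-\log|z_p|+m(p)+o(1)$ near $p$. For $p\neq q$ the function
\[ u=G(p,\cdot)-G(q,\cdot) \]
is a choice of $g_{q-p}$. The definition of $R$ thus extends to all pairs of distinct points, as
\begin{equation} \label{RG}
R(p,q)=m(p)+m(q)-2G(p,q)\, .
\end{equation}
For divisors of degree zero with disjoint support we obtain
\begin{equation} \label{polarization}
g_D[E]=-G(D,E)=\tfrac12R(D,E)\, .
\end{equation}

A \emph{disc about $p$} is the image $B$ of an injective holomorphic map $\phi$ from the unit disc to $X$ with $\phi(0)=p$. Its \emph{radius} is $\rad B=|(z_p\circ\phi)'(0)|$. Its Green's function $-\log|\phi^{-1}|$ equals $-\log|z_p|+\log\rad B+o(1)$ near $p$.

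\begin{lem} \label{dirichlet}
Let $B_p,B_q$ be disjoint discs about $p,q$, and let $f$ be a function of finite energy on $X$ that is constant on each of them. Then
\[ R(p,q)\geq\log\rad B_p+\log\rad B_q+2\bigl(f(p)-f(q)\bigr)-\ee(f)\, . \]
\end{lem}
\begin{proof}
Let $h_p,h_q$ be the Green's functions of the discs, extended by zero. The function $v=u-h_p+h_q$ has finite energy and is harmonic on both discs. Hence $\ee(h_p,v)=\ee(h_q,v)=0$, and
\[ \ee(v)=\ee(u,v)=v(p)-v(q)=R(p,q)-\log\rad B_p-\log\rad B_q\, . \]
Also $\ee(v,f)=\ee(u,f)=f(p)-f(q)$. Now expand $\ee(v-f)\geq0$.
\end{proof}

\begin{lem} \label{levels}
Let $p,q$ be distinct points, both in $Y$ or both in $\Sigma$. There are discs $B_p,B_q$ about $p,q$ and finitely many annuli $A_k$, all pairwise disjoint and disjoint from $\Sigma\setminus\{p,q\}$, with the following properties.
\begin{itemize}
\item[(a)] The graph $H$ of the annuli has at most $2g+n$ vertices.
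\item[(b)] We have $R(p,q)=\log\rad B_p+\log\rad B_q+r_H(p,q)$, where the last term is the resistance between the vertices that contain $p$ and $q$.
\item[(c)] No $A_k$ is null-homotopic in $Y$. If $p,q\in\Sigma$, then the cores of the $A_k$ are isotopic in $Y$ to distinct disjoint simple closed geodesics.
\end{itemize}
\end{lem}
\begin{proof}
The function $u$ is proper on $X\setminus\{p,q\}$, and the meromorphic differential $\partial u$ has $2g$ zeros. Let $Z$ be the union of those components of level sets of $u$ that contain a zero of $\partial u$ or a point of $\Sigma\setminus\{p,q\}$. This is a finite graph with at most $2g+n$ components, and it is non-empty because $\chi>0$.

Each component of $X\setminus(Z\cup\{p,q\})$ is foliated by regular level circles. So $u$ and its harmonic conjugate identify it with a cylinder $(a,b)\times\rr/2\pi J\zz$, where $2\pi J>0$ is the flux of $u$. Two of these cylinders are half-infinite, and with $p$ and $q$ added they form $B_p$ and $B_q$. The others are the $A_k$, and they have moduli $(b-a)/J$. This gives (a).

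The function $u$ descends to $H$, with slope $J$ on each edge; at a vertex we take its value on $Z$. By Stokes' theorem it is the potential of the unit current from the vertex of $p$ to that of $q$. Hence $r_H(p,q)=u(\partial B_p)-u(\partial B_q)$. The Green's functions of the two discs are $u-u(\partial B_p)$ and $u(\partial B_q)-u$, and (b) follows.

Cut $Y\setminus\{p,q\}$ along the cores of the $A_k$. Each piece belongs to one component of $Z$. Its Euler characteristic is minus the sum of the number of zeros of $\partial u$ and the number of points of $\Sigma$ on that component, and so is negative. Therefore no core bounds a disc or a once-punctured disc in $Y\setminus\{p,q\}$, and no two cores bound an annulus there. This proves (c) if $p,q\in\Sigma$. If $p,q\in Y$, a disc in $Y$ bounded by a core would have to contain both $p$ and $q$. The flux through that core would then be zero, which it is not.
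\end{proof}

\section{Proof of Theorem \ref{main}} \label{section:main}

For distinct $p,q\in Y$ put
\[ \tilde R(p,q)=R(p,q)-\log j(p)-\log j(q)+2\iota(p,q)\, . \]

\begin{prop} \label{key}
We have $-7\leq\tilde R(p,q)-r_\Gamma(\bar p,\bar q)\leq(\Lambda+4)(2g+n-1)+5$.
\end{prop}
\begin{proof}
Write $d=d(p,q)$ and $r=r_\Gamma(\bar p,\bar q)$. Put $\delta_p=\frac12\min\{j(p),d\}$, and define $\delta_q$ likewise. Of the numbers $\log^+(j(p)/d)$ and $\log^+(j(q)/d)$, the smaller is $\iota(p,q)$. The larger is at most $\iota(p,q)+\log2$, because $|j(p)-j(q)|\leq d$. Thus
\begin{equation} \label{compare}
\tilde R(p,q)+2\log2\leq R(p,q)-\log(\delta_p\delta_q)\leq\tilde R(p,q)+3\log2\, .
\end{equation}

For the lower bound take the hyperbolic balls of radii $\delta_p,\delta_q$ about $p,q$. They are disjoint discs, and a ball of radius $\delta\leq\frac12$ has $\rad=2\tanh(\delta/2)\geq0.97\,\delta$. Put $c=\pi\log2$, and suppose first that $r>2c$. Take the potential on $\Gamma$ of the unit current from $\bar p$ to $\bar q$, with values in $[0,r]$, truncate it to $[c,r-c]$, and let $f$ be its pullback to $X$. By Lemma \ref{ball} the function $f$ is constant on both balls, and $f(p)-f(q)=\ee(f)=r-2c$. If $r\leq2c$ take $f=0$. In both cases Lemma \ref{dirichlet} gives
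\[ R(p,q)-\log(\delta_p\delta_q)\geq r-2c+2\log0.97\geq r-4.5\, . \]
By (\ref{compare}) we get $\tilde R(p,q)\geq r-7$.

For the upper bound take $B_p$, $B_q$, $A_k$ and $H$ from Lemma \ref{levels}. Lift $B_p$ to the universal covering of $Y$, viewed as the unit disc with $p$ at the origin. The lift omits a point over $q$ at distance $d$, and a point over $p$ at distance $2\inj(p)$. By Schwarz's lemma and Koebe's one-quarter theorem,
\[ \rad B_p\leq\min\{2,\,4d,\,8\inj(p)\}\leq16\,\delta_p\, . \]
The same holds at $q$. Hence Lemma \ref{levels}(b) and (\ref{compare}) give $\tilde R(p,q)\leq r_H(p,q)+6\log2$.

Let $\lambda_k$ be the modulus of $A_k$, and suppose that $\lambda_k>\Lambda+4$. By Lemma \ref{levels}(c), the annulus $A_k$ lifts to the covering of a cusp or of a simple closed geodesic, and such a geodesic must be short. By Lemma \ref{teich} the lift contains a straight cylinder of modulus $\lambda_k-4$, of which a total length of at most $\Lambda$ lies outside the neck. So $A_k$ contains an essential annulus $\red^{-1}(I_k)$, where $I_k$ is an open interval of length $\lambda_k-\Lambda-4$ in an edge or a leg of $\Gamma$.

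The intervals $I_k$ are disjoint. Let $H'$ be the graph of the annuli $\red^{-1}(I_k)$. It arises from $\Gamma$ by contracting everything outside the $I_k$, so $r_{H'}(p,q)\leq r$. It also arises from $H$ by replacing each length $\lambda_k$ with $\max\{\lambda_k-\Lambda-4,0\}$. By Lemmas \ref{lipschitz} and \ref{levels}(a) we find $r_H(p,q)\leq r+(\Lambda+4)(2g+n-1)$. As $6\log2<5$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The interval in Proposition \ref{key} has length at most $C$. By (\ref{RG}) and (\ref{resistance}), the difference $\tilde R(p,q)-r_\Gamma(\bar p,\bar q)$ equals $-2(G(p,q)-\pair{p,q}_\Gamma)$ plus the sum of the values at $p$ and $q$ of the continuous function $z\mapsto m(z)-\log j(z)-g_\Gamma(\bar z,\bar z)$. So there is a continuous function $k$ on $Y$ such that
\begin{equation} \label{kernel}
\bigl|\,G(p,q)-\pair{p,q}_\Gamma-k(p)-k(q)\,\bigr|\leq C/4
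\end{equation}
for all distinct $p,q\in Y$. The terms with $k$ cancel on divisors of degree zero. This proves the inequality for divisors supported in $Y$, and by continuity in general.

For the second statement take a chain with $L_0=\Lambda$ and $L_1$ large. Its short geodesics are those with $L=L_1$, so $\Gamma$ has a single vertex. Let $\Gamma'$ be the graph obtained by using, in place of the necks, the collars of all cusps and all curves of the pants decomposition. The proofs of Lemma \ref{ball} and of the lower bound in Proposition \ref{key} apply verbatim to $\Gamma'$. Choose distinct points $p$ and $q$ outside the collars, in the first and the last pair of pants. Then
\[ \tilde R(p,q)\geq(\Lambda-2\pi)(\chi-1)-7-o(1)\qquad\text{as } L_1\to\infty\, . \]
Put $D=p-q$ and $E=p'-q'$, so that $\|D\|\|E\|=4$. We have $\bar D=0$ on $\Gamma$. As $p'\to p$ and $q'\to q$, the number $-g_D[E]-\pair{D,E}_\Gamma=G(D,E)-\iota(D,E)$ tends to $\tilde R(p,q)$. This completes the proof.
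\end{proof}

\section{Proof of Theorem \ref{arakelov}} \label{section:arakelov}

Let $g\geq1$. In view of (\ref{kernel}) we have to bound the function $k$. We do this by comparing the adjunction formulas on $X$ and on $\Gamma$. Let $\mu=\frac{i}{2g}\sum\omega_l\wedge\bar\omega_l$ be the Arakelov form, where the $\omega_l$ are an orthonormal basis of holomorphic differentials. It has total mass $1$, and $\int G(p,\cdot)\,\mu=0$.

Fix distinct $p,q\in Y$, and put
\[ u=G(p,\cdot)-G(q,\cdot)\, ,\qquad f=g_\Gamma(\bar p,\cdot)-g_\Gamma(\bar q,\cdot)\, ,\qquad F=f\circ\red\, . \]
Then $f$ is the potential of the unit current from $\bar p$ to $\bar q$. Let $W$ be the divisor of zeros of $\partial u$, and put $W_\Gamma=K+\bar p+\bar q$. Both have degree $2g$.

\begin{lem} \label{critical}
We have $u[W]=0$ and $f[W_\Gamma]=0$.
\end{lem}
\begin{proof}
The second equality is (\ref{adjunction}). For the first, give the canonical bundle the metric $\|dz\|(a)=\lim_{b\to a}|z(b)-z(a)|\,e^{G(a,b)}$. Its curvature form is $(2g-2)\mu$ by \cite[Section 4]{ar}. The differential $\omega=2\partial u$ has divisor $W-p-q$, so
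\[ \log\|\omega\|+G(W,\cdot)-G(p,\cdot)-G(q,\cdot) \]
is constant. As $\omega$ has residue $-1$ at $p$, the function $\log\|\omega\|-G(p,\cdot)$ tends to $0$ there. So the constant is $G(W,p)-G(q,p)$. In the same way it is $G(W,q)-G(p,q)$. Hence $G(W,p)=G(W,q)$.
\end{proof}

For a subset $A\subset X$ let $\beta(A)$ be the rank of the map $\mathrm{H}_1(A)\to\mathrm{H}_1(X)$.

\begin{lem} \label{ranks}
For all but finitely many $t\in\rr$ we have
\[ \beta(\{u\leq t\})\leq\deg W|_{\{u\leq t\}}\, ,\qquad \beta(\{F\leq t\})=\deg W_\Gamma|_{\{f\leq t\}}\, . \]
\end{lem}
\begin{proof}
For a regular value $t$, the set $\{u\leq t\}$ is a compact surface with boundary that contains $q$. It is connected by the minimum principle. By the Poincar\'e--Hopf theorem its Euler characteristic is $1-\deg W|_{\{u\leq t\}}$. This determines its first Betti number and gives the inequality.

The equality is clear if $t<\min f$ or $t\geq\max f$. Let $t$ lie in between, and assume that $t$ is not the value of $f$ at a vertex or at $\bar q$. By the maximum principle $\{f\leq t\}$ and $\{f\geq t\}$ are connected. Hence $A=\{F\leq t\}$ and $\{F\geq t\}$ are connected surfaces with a common boundary. It follows that $\mathrm{H}_2(X)\to\mathrm{H}_2(X,A)$ is onto, so that $\mathrm{H}_1(A)\to\mathrm{H}_1(X)$ is injective. The Euler characteristic of $A$ is $-\deg K|_{\{f\leq t\}}$. Finally $\{f\leq t\}$ contains $\bar q$ and not $\bar p$.
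\end{proof}

\begin{prop} \label{oscillation}
We have $|k(p)-k(q)|\leq C/2+3$.
\end{prop}
\begin{proof}
Put $c=k(p)-k(q)+C/2+3$, and let $B$ be the ball of radius $j(p)/2$ about $p$. Outside $B$ we have $\iota(p,\cdot)\leq\log2$, and $\iota(q,\cdot)\geq0$ everywhere. Since $(1+\pi)\log2<3$, inequality (\ref{kernel}) gives
\[ u\leq F+c-\pi\log2\qquad\text{on } X\setminus B\, . \]
On $B$ we have $F\geq\max f-\pi\log2$, by Lemma \ref{ball}.

If $t<\max f-\pi\log2$, then $\{F\leq t\}$ misses $B$, and so is contained in $\{u\leq t+c\}$. For all other $t$ the set $\{u\leq t+c\}$ contains $X\setminus B$, and $\beta(X\setminus B)=2g$. In both cases $\beta(\{F\leq t\})\leq\beta(\{u\leq t+c\})$. By Lemma \ref{ranks},
\[ \deg W_\Gamma|_{\{f\leq t\}}\leq\deg W|_{\{u-c\leq t\}} \]
for almost all $t$. Integrating the difference over $t\in\rr$ gives $u[W]-2gc\leq f[W_\Gamma]$. So $c\geq0$ by Lemma \ref{critical}. Now interchange $p$ and $q$.
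\end{proof}

\begin{proof}[Proof of Theorem \ref{arakelov}]
The function $a\mapsto\int_Xg_\Gamma(a,\bar z)\,\mu(z)$ is continuous on the connected graph obtained by removing the legs from $\Gamma$. Its integral against $\mu_\Gamma$ is zero. So it vanishes at $\bar p_0$ for some $p_0\in Y$.

We claim that $\int\iota(p_0,\cdot)\,\mu\leq1$. Write $j=j(p_0)$. The integrand is supported on the ball of radius $j$ about $p_0$, which in the disc model is $\{|z|\leq\rho\}$ with $\rho=\tanh(j/2)$. There $\iota(p_0,\cdot)\leq\log(j/(2|z|))\leq\log(\rho/|z|)+0.1$. The density of $\mu$ in the coordinate $z$ is subharmonic, so its means over circles increase with the radius. Hence the $\mu$-average of the decreasing function $\log(\rho/|z|)$ over the ball is at most its euclidean average, which is $\frac12$. This proves the claim.

Now integrate (\ref{kernel}), with $p=p_0$, against $\mu(q)$. We find $|k(p_0)+\int k\,\mu|\leq C/4+1$. By Proposition \ref{oscillation} it follows that $|k(p)+k(q)|\leq5C/4+7$ for all $p,q\in Y$. By (\ref{kernel}) again, and since $C\geq48$,
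\[ |G(p,q)-\pair{p,q}_\Gamma|\leq3C/2+7\leq2C\, . \]
The inequality extends to points of $\Sigma$ by continuity.
\end{proof}

\section{Pairs of pants} \label{section:pants}

A collar omits a length $\pi$ at each end of the covering cylinder. In this section we show that, for any two of the three ends of a pair of pants, this loss can be reduced to $\log16$. The number $16$ is the leading coefficient of the modular function $\lambda$. It enters through the cusp coordinate of $\cc\setminus\{0,1\}$ at $\zeta=0$, which satisfies $|\zeta|\sim16|z_0|$.

Let $Q$ be a hyperbolic pair of pants whose ends $\partial_1,\partial_2,\partial_3$ are geodesics or cusps. Cut $Q$ along the simple geodesic arc from $\partial_3$ to itself that separates $\partial_1$ from $\partial_2$, and that is perpendicular to $\partial_3$ if the latter is a geodesic. The interior of $Q$ falls into two annuli $\Omega_1,\Omega_2$. Each consists of two mirror copies of a right-angled pentagon, possibly degenerate. Thus, in the covering of $\partial_1$, the annulus $\Omega_1$ is obtained by removing two half-planes with perpendicular boundaries, centered at $\theta=0$ and $\theta=\pi$. One of them shrinks to an ideal point if $\partial_3$ is a cusp.

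If $\partial_1$ is a cusp, this means that $\Omega_1$ is the complement in $\{s>0\}$ of the half-discs
\begin{equation} \label{halfdiscs}
s^2+(\theta-k\pi)^2\leq\rho_k^2\quad(k=0,1)\, ,\qquad\rho_0^2+\rho_1^2=\pi^2\, .
\end{equation}
If $\partial_1$ is a geodesic, put $b=L(\partial_1)/2$ and $\kappa=\pi/(2b)$. Passing to the upper half-plane by $e^{\kappa(\theta+is)}$, one finds that $\Omega_1$ is the complement in $\{0<s<b\}$ of the sets
\begin{equation} \label{halfplanes}
\cosh\bigl(\kappa(\theta-k\pi)\bigr)\leq\cosh(\kappa t_k)\cos(\kappa s)\quad(k=0,1)\, ,
\end{equation}
where $t_0,t_1\in[0,\pi]$ satisfy $\cosh(\kappa t_0)\cosh(\kappa t_1)=\cosh(\kappa\pi)$.

\begin{lem} \label{cusp}
Let $\Omega$ be the complement in $\{s>0\}$ of the half-discs (\ref{halfdiscs}), and let $h=s-c+o(1)$ be its Green's function with pole at $s=\infty$. Then $c\leq\log16$.
\end{lem}
\begin{proof}
Map $\Omega$ conformally onto the punctured unit disc, with coordinate $\zeta$ and $|\zeta|=e^{-h}$. As the sides of $\Omega$ are geodesic, its hyperbolic metric extends by reflection in the unit circle. We obtain a metric $e^v|d\zeta|$ of curvature $-1$ with cusps at $0$ and $\infty$, and
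\[ |\zeta|^{-1}e^{-v}=-\log|\zeta|+c+o(1)\qquad\text{as }\zeta\to0\, . \]
If $\rho_0\rho_1=0$, this is the complete metric of $\cc^*$ minus a point of the unit circle, and $c=\log16$.

Otherwise the metric has cone angle $\pi$ at two points $\zeta_1,\zeta_2$ of the unit circle, so that $v=-\frac12\log|\zeta-\zeta_l|+O(1)$ near $\zeta_l$. Let $e^{v_l}|d\zeta|$ be the complete hyperbolic metric of $\cc^*\setminus\{\zeta_l\}$, and put $\bar v=(v_1+v_2)/2$. For the euclidean Laplacian we have $\nabla^2v=e^{2v}$ and $\nabla^2\bar v=\frac12(e^{2v_1}+e^{2v_2})\geq e^{2\bar v}$. As in Ahlfors' version of the Schwarz lemma, $\bar v-v$ therefore has no positive maximum. It tends to $0$ at $0$ and $\infty$, and to $-\infty$ at $\zeta_1$ and $\zeta_2$. So $\bar v\leq v$. Since $|\zeta|^{-1}e^{-\bar v}=-\log|\zeta|+\log16+o(1)$, we get $c\leq\log16$.
\end{proof}

\begin{lem} \label{geodesic}
If $\partial_1$ is a geodesic, then $\Mod\Omega_1\geq b-\log16$.
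\end{lem}
\begin{proof}
Put $\xi=\kappa\pi=\pi^2/(2b)$. On the sets (\ref{halfplanes}) we have $s\leq\pi\xi^{-1}\arctan\sinh\xi$. This bound decreases with $\xi$, and at $\xi=1$ it is less than $2.72<\log16$. So we may assume that $\xi\leq1$. Then $b>\pi$, and $e^{\pi-b}\leq0.17\,\xi^2$ because $\xi^{-2}e^{-\pi^2/(2\xi)}$ increases on $(0,1]$.

Put $\tau=\xi^2/18$. We have
\[ 2\log\cosh\xi\leq\xi^2-\tfrac16\xi^4+\tfrac2{45}\xi^6\leq(1-2\tau)\,\xi^2\leq(1+\tau)^{-2}\xi^2\, . \]
We also have $-\log\cos(\kappa s)\geq\kappa^2s^2/2$, and $\log\cosh(\kappa\theta)\geq(\theta/\pi)^2\log\cosh\xi$ for $|\theta|\leq\pi$. Taking logarithms in (\ref{halfplanes}) we find that on these sets
\[ (1+\tau)^2s^2+(\theta-k\pi)^2\leq\rho_k^2\, ,\qquad\text{where}\quad\rho_k^2=\pi^2\,\frac{\log\cosh(\kappa t_k)}{\log\cosh\xi}\, . \]
Note that $\rho_0^2+\rho_1^2=\pi^2$. Let $\Omega$, $h$ and $c$ be as in Lemma \ref{cusp} for these radii, and put
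\[ \Phi(s,\theta)=\Bigl(\min\Bigl\{(1+\tau)s,\ s+\frac{\pi\tau}{1+\tau}\Bigr\},\,\theta\Bigr)\, ,\qquad b'=b+\frac{\pi\tau}{1+\tau}\, . \]
Then $\Phi^{-1}$ maps $\Omega\cap\{s<b'\}$ into $\Omega_1$. It is conformal on $\{s>\pi\}$ and $(1+\tau)$-quasiconformal on $\{s<\pi\}$.

On the disc $\{s>\pi\}\cup\{\infty\}$ the function $h-(s-\pi)$ is harmonic and non-negative, with value $\pi-c$ at the center. By Harnack's inequality $h\geq s-c-2(\pi-c)e^{\pi-s}$ there. Hence the annulus $A=\{0<h<T\}$, with
\[ T=b'-c-2(\pi-c)e^{\pi-b}>0\, , \]
lies in $\{s<b'\}$. For large $S$ the energy of $h$ is $S-c+o(1)$ on $\Omega\cap\{s<S\}$. It is at least $S-\pi$ on $\{\pi<s<S\}$, because the flux is $2\pi$. So it is at most $\pi-c$ on $\Omega\cap\{s<\pi\}$. It follows that $h\circ\Phi$ has energy at most $T+\tau(\pi-c)$ on $\Phi^{-1}(A)$, and
\[ \Mod\Omega_1\geq\frac{T^2}{T+\tau(\pi-c)}\geq T-\tau(\pi-c)=b'-c-(\pi-c)(\tau+2e^{\pi-b})\, . \]
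The right hand side decreases with $c$, and $c\leq\log16$. Since $b'\geq b+\pi\tau-\pi\tau^2$, we obtain
\[ \Mod\Omega_1-(b-\log16)\geq\tau(\log16-\pi\tau)-2(\pi-\log16)e^{\pi-b}\, . \]
The first term on the right exceeds $0.14\,\xi^2$, and the second is less than $0.13\,\xi^2$.
\end{proof}

For $S>\pi$ let $Q_S$ be the compact surface obtained by removing the region $\{s>S\}$ from each cusp of $Q$. Put $b_k=L(\partial_k)/2$ if $\partial_k$ is a geodesic, and $b_k=S$ if it is a cusp. The least energy of a function on $Q_S$ with constant boundary values $f_1,f_2,f_3$ has the form $\sum_{k<l}c_{kl}(f_k-f_l)^2$, with $c_{kl}>0$ by the maximum principle. By the star-triangle transformation it equals
\begin{equation} \label{star}
\min_{t\in\rr}\ \sum_k(f_k-t)^2/a_k
\end{equation}
for certain $a_1,a_2,a_3>0$. So $Q_S$ behaves like a star with three arms of lengths $a_k$.

\begin{prop} \label{arms}
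If $J_1+J_2+J_3=0$ and all $|J_k|\leq1$, then
\[ \sum_k(b_k-a_k)J_k^2\leq\log256+o(1)\qquad\text{as } S\to\infty\, , \]
uniformly in $J$.
\end{prop}
\begin{proof}
We first show that $a_1\leq b_1$. Let $f$ be the harmonic function on $Q_S$ with boundary values $(a_1,-a_2,0)$. By (\ref{star}) its fluxes are $(2\pi,-2\pi,0)$. The differential $\partial f$ extends to the double of $Q_S$, which has genus two, so it has two zeros. Both lie on the third boundary circle, since the normal derivative of $f$ has mean zero there. Hence $\{0<f<a_1\}$ is an annulus of modulus $a_1$. It lifts to the part $\{0<s<b_1\}$ of the covering of $\partial_1$, and so $a_1\leq b_1$.

By symmetry $a_k\leq b_k$ for all $k$, so the quadratic form in the statement is convex. The allowed $J$ form a hexagon whose vertices are the permutations of $(1,-1,0)$. It therefore suffices to show that $a_1+a_2\geq b_1+b_2-\log256-o(1)$.

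By Lemmas \ref{cusp} and \ref{geodesic}, for $k=1,2$ the set $\Omega_k\cap Q_S$ contains an essential annulus of modulus $\lambda_k\geq b_k-\log16-o(1)$. (If $\partial_3$ is a cusp, we first remove an arbitrarily thin annulus from the end of $\Omega_k$ away from $\partial_k$.) These two annuli give a function with boundary values $(\lambda_1,-\lambda_2,0)$ and energy $\lambda_1+\lambda_2$. By (\ref{star}) this energy is at least $(\lambda_1+\lambda_2)^2/(a_1+a_2)$. Hence $a_1+a_2\geq\lambda_1+\lambda_2$.
\end{proof}

\section{Proof of Theorems \ref{pants} and \ref{self}} \label{section:sharp}

Write $\sigma(x,y)=r^*(x,y)-R(x,y)$.

\begin{proof}[Proof of Theorem \ref{self}]
Apply Lemma \ref{levels} to $x,y$. The two punctured discs lift to the coverings of the cusps, so their radii are at most $1$ by Schwarz's lemma. Complete the geodesics $\gamma_k$ of the annuli $A_k$ to a pants decomposition $P$. Since $\Mod A_k\leq L(\gamma_k)$, the graph $H$ arises from $\Gamma_P$ by shortening and contracting edges. Hence $R(x,y)\leq r_P(x,y)$, and $\sigma(x,y)\geq0$.

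Next let $P$ be any pants decomposition, and truncate the cusps at level $S$. Replace each of the $\chi$ pairs of pants by its star, and join the arms according to $P$. Let $r_a$ be the resistance between the ends of the arms at $x$ and $y$, and let $J$ be the unit current. Its potential assigns a constant to each curve of $P$ and each cusp region $\{s\geq S\}$. Extend these constants harmonically to a function $f$ on $X$. By (\ref{star}) we have $\ee(f)=f(x)-f(y)=r_a$. The cusp regions are discs of radius $e^{-S}$, so Lemma \ref{dirichlet} gives $R(x,y)\geq r_a-2S$.

If the arms are given the lengths $b_k$ instead, the resistance becomes $r_P(x,y)+2S$. Thomson's principle, applied to the flow $J$, and Proposition \ref{arms} give
\[ r_P(x,y)+2S\leq r_a+\chi\log256+o(1)\, . \]
Letting $S\to\infty$ and taking the supremum over $P$ we find $\sigma(x,y)\leq\chi\log256$.

To show that this is optimal, take a chain with $x$ in the first and $y$ in the last pair of pants. We claim that
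\begin{equation} \label{chain}
R(x,y)\leq(\chi-1)L_0-\chi\log256+o(1)\qquad\text{as } L_0,L_1\to\infty\, .
\end{equation}
If $L_1$ grows fast enough compared to $L_0$, then $r^*(x,y)\geq(\chi-1)L_0-o(1)$, and (\ref{chain}) gives $\sigma(x,y)\to\chi\log256$ as required.

Let $X_S$ be the complement in $X$ of the regions $\{s>S\}$ at $x$ and $y$. Let $\alpha$ be a smooth closed $1$-form on $X\setminus\{x,y\}$ that equals $-d\arg z_x$ near $x$ and $d\arg z_y$ near $y$. With $u=g_{y-x}$, the form $\alpha-{*du}$ is smooth and closed on $X$, hence orthogonal to $*du$. The energy of $u$ on $X_S$ is $2S+R(x,y)+o(1)$. Therefore
\begin{equation} \label{dual}
R(x,y)\leq\frac1{2\pi}\int_{X_S}|\alpha|^2-2S\qquad\text{for large } S\, .
\end{equation}

Let $\epsilon>0$. On $\cc\setminus\{0,1\}$ the form $d\arg\zeta$ differs from $\pm d\theta$ at the cusps $0,\infty$, and from $0$ at the cusp $1$, by the differential of a function that is $O(e^{-s})$ together with its gradient. Cut these functions off far out. For large $S_0$ we obtain a closed form $\alpha_0$ that equals $\pm d\theta$, respectively $0$, for $s\geq S_0-1$, and for which $\frac1{2\pi}\int|\alpha_0|^2\leq2S_0-\log256+\epsilon$ on the surface truncated at level $S_0$.

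As $L_0,L_1\to\infty$, each pair of pants of the chain converges to $\cc\setminus\{0,1\}$, and its collar coordinates converge to the cusp coordinates. So after truncation at level $S_0$ the two are related by a diffeomorphism that preserves $(s,\theta)$ near the boundary and whose dilatation tends to $1$. We let $0$ and $\infty$ correspond to the two ends that lie along the row from $y$ to $x$. Transport $\alpha_0$ to each pair of pants. Extend it by $\pm d\theta$ over the $\chi-1$ cylinders along the row and over the cusps $x,y$, and by zero elsewhere. For the resulting form $\alpha$ the right hand side of (\ref{dual}) is at most
\[ \chi(2S_0-\log256+\epsilon)+(\chi-1)(L_0-2S_0)-2S_0+o(1)\, . \]
The terms with $S_0$ cancel, and (\ref{chain}) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pants}]
By (\ref{polarization}) we have $g_D[E]-\frac12r^*(D,E)=-\frac12\sigma(D,E)$. As the degrees are zero, we may subtract the constant $\chi\log16$ from $\sigma$. By Theorem \ref{self} the result has absolute value at most $\chi\log16$, and the inequality follows.

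Now let $n\geq4$, so that $\chi\geq2$. Take a chain with cusps $x,x'$ in the first pair of pants and $y,y'$ in the last, and let $L_0,L_1\to\infty$ as above. Then $\sigma(x,y')$ and $\sigma(y,x')$ tend to $\chi\log256$.

By Lemma \ref{cusp} the first pair of pants gives disjoint discs about $x$ and $x'$ of radii at least $1/16$. So $R(x,x')\geq-\log256$ by Lemma \ref{dirichlet}. Join $x$ to $x'$ by an arc inside this pair of pants. Any simple closed geodesic that meets the arc crosses a curve of the chain's pants decomposition, so by the collar theorem its value of $L$ tends to zero, uniformly. In every $\Gamma_P$ the vertices of $x$ and $x'$ are joined by a path of fewer than $\chi$ edges of this kind. Hence $r^*(x,x')\to0$ and $\sigma(x,x')\leq\log256+o(1)$. The same holds for $y,y'$. For $D=x-y$ and $E=x'-y'$ we conclude that
\[ -\tfrac12\sigma(D,E)\geq(\chi-1)\log256-o(1)=(\chi-1)\log4\cdot\|D\|\,\|E\|-o(1)\, , \]
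which proves the second statement.
\end{proof}

\section{Degenerating families} \label{section:families}

We finish by deriving the coefficient in (\ref{hdjformula}) from Theorem \ref{main}. After a finite base change we may assume that $D$ and $E$ are non-zero combinations of sections, and that the family marked by these sections has stable reduction at $s$. Let $\Gamma_0$ be the dual graph of the stable pointed fiber, in which a node with equation $z_1z_2=t^{m_e}$ gives an edge of length $m_e$. The sections are disjoint in this model, so $\pair{D,E}_{\mathrm{a},s}=-\frac12r_{\Gamma_0}(D,E)$ by \cite[Proposition 7.1 and Corollary 7.5]{hdj}.

On the punctured fibers the vanishing geodesics satisfy $L(\gamma_e)=-m_e\log|t|+O(1)$, see \cite[Section 4]{wo}, and $L$ stays bounded on all other simple closed geodesics. By Lemma \ref{lipschitz}, the resistances in $\Gamma$ between the base points of the legs are $-\log|t|$ times those in $\Gamma_0$, up to a bounded error. Theorem \ref{main} therefore gives
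\[ g_{D_t}[E_t]=\pair{D,E}_{\mathrm{a},s}\log|t|+O(1)\, . \]
We do not reprove the continuity of the remainder. It follows from the general results of Hain, Lear and Pearlstein recalled in the introduction, and together with them the last formula gives \cite[Theorem 2.1]{hdj}.

\end{document}
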